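\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\cav}[1]{\langle #1\rangle_{-}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Sharp rates for the local fields of the Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee showed that at high temperature the quenched law of a local field in the Sherrington--Kirkpatrick model is close to a mixture of two Gaussians, with mean square error $O(N^{-1/2})$ for each bounded test function. We show that the true order is $N^{-1}$ and find the limit law of the error. If the variance parameter of the mixture is replaced by an explicit site-dependent one, the mean square error drops to order $N^{-2}$, and no choice of the parameters does better. These results hold wherever the de Almeida--Thouless inequality is strict. The upper bounds hold in total variation over partitions with exponentially many cells. One consequence is a form of the Thouless--Anderson--Palmer equations with error $O(1/N)$.
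\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

\subsection{The model and its high temperature phase}
Fix $\beta>0$ and $h\in\rr$. For $N\ge2$, let $(g_{ij})_{1\le i<j\le N}$ be independent standard Gaussian variables, and set $g_{ji}=g_{ij}$. The Sherrington--Kirkpatrick (SK) model \cite{sk} is the random probability measure
\[
G_N(\sigma)=Z_N^{-1}\exp\biggl(\frac{\beta}{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i\biggr),\qquad \sigma\in\{-1,1\}^N .
\]
We write $\avg{\cdot}$ for the average over independent samples $\sigma^1,\sigma^2,\dots$ from $G_N$ (replicas), and $R_{kl}=N^{-1}\sum_i\sigma_i^k\sigma_i^l$ for their overlaps. The $L^p$ norm over the disorder $(g_{ij})$ is $\|\cdot\|_p$. The letters $z,z'$ denote independent standard Gaussian variables.

For $h\ne0$, let $q$ be the unique solution of
\[
q=\ee\tanh^2(\beta\sqrt q\,z+h)
\]
(see \cite[Proposition 1.3.8]{tal}). For $h=0$, let $q=0$. Chatterjee \cite{cha} defines high temperature by the condition that, for all $N$,
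\begin{equation}\label{high}
\ee\avg{(R_{12}-q)^4}\le \frac{C(\beta,h)}{N^2}.
\end{equation}
It is well known that \eqref{high} cannot hold with any other constant in place of $q$. We will mostly work with the explicit condition of de Almeida and Thouless \cite{at},
\begin{equation}\label{AT}
\alpha:=\beta^2\,\ee\sech^4(\beta\sqrt q\,z+h)<1 .
\end{equation}
Lopatto \cite{lop} recently proved the replica symmetric formula for the free energy in this region. Kusuoka and Nakajima \cite{kn} then proved there that $\ee\avg{(R_{12}-q)^2}=O(1/N)$, along with a central limit theorem for $R_{12}$. We use one estimate from their paper (see \cite[Section 1.3]{kn}): if \eqref{AT} holds and $h>0$, then for each $\delta>0$ there are $C,c>0$ such that, for all $N$,
\begin{equation}\label{tail}
\ee\avg{\one\{|R_{12}-q|\ge\delta\}}\le Ce^{-cN}.
\end{equation}
The case $h<0$ follows by flipping all spins. The case $h=0$ is classical and is recalled in Subsection \ref{overlapproof}. In that subsection we also check that \eqref{high} and \eqref{AT} are equivalent. Our theorems therefore cover every pair $(\beta,h)$ covered by \cite{cha}.

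\subsection{Local fields and mixtures of two Gaussians}
The local field at site $i$ is
\[
\ell_i=\frac1{\sqrt N}\sum_{j\ne i}g_{ij}\sigma_j .
\]
Let $\mu_i$ be its law under $G_N$. For $y\in\rr$ and $v>0$, let
\begin{equation}\label{mix}
M_{y,v}=\sum_{\pm}\frac{1\pm\tanh(\beta y+h)}2\,\mathcal N(y\pm\beta v,\,v).
\end{equation}
We write $\mu(u)=\int u\,d\mu$. With $\chi(t)=\cosh(\beta t+h)$ and $P_vU(y)=\ee\, U(y+\sqrt v\,z)$, an equivalent description is
\begin{equation}\label{tilt}
M_{y,v}(u)=\frac{P_v(u\chi)(y)}{P_v\chi(y)},\qquad P_v\chi=e^{\beta^2v/2}\chi .
\end{equation}
Put
\[
r_i=\avg{\ell_i}-\beta(1-q)\avg{\sigma_i},\qquad \nu_i=M_{r_i,1-q}.
\]
The main theorem of \cite{cha}, proved by Stein's method, says that under \eqref{high} every bounded measurable $u$ satisfies
\begin{equation}\label{old}
\ee\bigl(\mu_i(u)-\nu_i(u)\bigr)^2\le\frac{C(\beta,h)\|u\|_\infty^2}{\sqrt N}.
\end{equation}
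That paper leaves open whether the rate can be improved without assuming that $u$ is smooth.

The closest later result is due to W.-K. Chen \cite{chen}, who built on Talagrand's theorem for the centered cavity field \cite[Theorem 1.7.11]{tal}. For $\beta<1/2$ and smooth $u$ whose derivatives have moderate growth, Chen bounds the $2k$-th moment of $\mu_i(u)-\nu_i(u)$ by $KN^{-k}$. His argument differentiates $u$, and $K$ depends on the derivatives. Wee and Tatikonda \cite{wt} treat Gaussian projections of general measures, with Lipschitz test functions and slower rates. Local fields have also been studied in generic $p$-spin models at low temperature \cite{aj} and in the Ghatak--Sherrington model \cite{cf}.

\subsection{A site-dependent Onsager correction}
It turns out that the leading error in the approximation of $\mu_i$ by $\nu_i$ comes entirely from the use of the constant $1-q$. Let
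\[
v_i=\bigl\langle(\ell_i-\avg{\ell_i\mid\sigma_i})^2\bigr\rangle
\]
be the mean conditional variance of $\ell_i$ given $\sigma_i$ under $G_N$, and define
\[
\hat r_i=\avg{\ell_i}-\beta v_i\avg{\sigma_i},\qquad \hat\nu_i=M_{\hat r_i,v_i}.
\]
The idea of letting the Onsager coefficient depend on the site and on the disorder comes from the nonrigorous `adaptive TAP' theory of Opper and Winther \cite{ow}.

\subsection{Total variation bounds for the local fields}
Since $\mu_i$ is discrete, it is singular with respect to $\nu_i$ and $\hat\nu_i$. We therefore measure total variation on a finite Borel partition $\cA$ of $\rr$:
\[
d_{\cA}(\mu,\nu)=\sum_{A\in\cA}|\mu(A)-\nu(A)| .
\]
The following is our main result.

\begin{thm}\label{main}
Assume \eqref{AT} and let $p\ge1$. There are $C,c>0$, depending only on $\beta$, $h$ and $p$, such that for all $N$, all $i\le N$ and every nonrandom finite Borel partition $\cA$,
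\begin{align}
\|d_{\cA}(\mu_i,\nu_i)\|_p&\le \frac C{\sqrt N}+C|\cA|e^{-cN},\label{main1}\\
\|d_{\cA}(\mu_i,\hat\nu_i)\|_2&\le\frac CN+C|\cA|e^{-cN}.\label{main2}
\end{align}
\end{thm}

Thus exponentially many cells can be used at no cost. Some exponential restriction is necessary: $\mu_i$ has at most $2^{N-1}$ atoms, so $d_{\cA}(\mu_i,\nu_i)\to2$ in probability if $\cA$ cuts $[-N,N]$ into intervals of length $3^{-N}$.

Let $d_K$ denote the Kolmogorov distance. In the format of \eqref{old}, the result reads as follows.

\begin{cor}\label{test}
Assume \eqref{AT} and let $p\ge 1$. For every bounded measurable $u$,
\[
\ee|\mu_i(u)-\nu_i(u)|^p\le\frac{C\|u\|_\infty^p}{N^{p/2}},\qquad
\ee\bigl(\mu_i(u)-\hat\nu_i(u)\bigr)^2\le\frac{C\|u\|_\infty^2}{N^2},
\]
where $C=C(\beta,h,p)$. Moreover,
\[
\ee\, d_K(\mu_i,\nu_i)^p\le CN^{-p/2},\qquad \ee\, d_K(\mu_i,\hat\nu_i)^2\le CN^{-2}.
\]
\end{cor}

One test function gives a more accurate form of the Thouless--Anderson--Palmer (TAP) equations \cite{tap}.

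\begin{cor}\label{tapcor}
Under \eqref{AT}, for each $i\le N$,
\[
\ee\biggl(\avg{\sigma_i}-\tanh\biggl(\frac\beta{\sqrt N}\sum_{j\ne i}g_{ij}\avg{\sigma_j}+h-\beta^2v_i\avg{\sigma_i}\biggr)\biggr)^2\le\frac{C(\beta,h)}{N^2}.
\]
\end{cor}
\begin{proof}
As in \cite{cha}, take $u(t)=\tanh(\beta t+h)$. Conditioning on the other spins gives $\mu_i(u)=\avg{\sigma_i}$, and \eqref{tilt} gives $M_{y,v}(u)=\tanh(\beta y+h)$. Now apply Corollary \ref{test}.
\end{proof}

The usual equations have $1-q$ in place of $v_i$. Their mean square error is known to be $O(1/N)$ for small $\beta$; see \cite[Theorem 1.7.7]{tal} and \cite{absy}. The price of the better rate is that $v_i$ involves correlations, so the new equations are not a closed system for the $\avg{\sigma_i}$.

\subsection{Optimality of the two rates}
Let $\hat q=\ee\tanh^4(\beta\sqrt q\,z+h)$ and $\alpha'=\beta^2(1-4q+3\hat q)$. Note that $\alpha=\beta^2(1-2q+\hat q)\ge\alpha'$. Define
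\begin{equation}\label{tau}
\tau^2=\frac{3(1-2q+\hat q)}{1-\alpha}-\frac{1-4q+3\hat q}{1-\alpha'}-\frac{2q+q^2-3\hat q}{(1-\alpha')^2}.
\end{equation}

\begin{thm}\label{limit}
Assume \eqref{AT}. Then $\tau^2>0$. If $u$ is bounded and measurable and $\Psi(y)=M_{y,1-q}(u)$, then
\[
\sqrt N\bigl(\mu_i(u)-\nu_i(u)\bigr)\longrightarrow\frac\tau2\,z'\,\Psi''(\sqrt q\,z)
\]
in distribution, and all moments converge.
\end{thm}

For $u=1/\chi$ the function $\Psi$ is a positive multiple of $1/\chi$, and the limit is nonzero. So the exact rate in \eqref{old} is $1/N$ at every point of the region \eqref{AT}. The choice $u(t)=\tanh(\beta t+h)$ gives the limit law of the error in the usual TAP equations:
\[
\sqrt N\bigl(\avg{\sigma_i}-\tanh(\beta r_i+h)\bigr)\longrightarrow \beta^2\tau z'\,\frac{\tanh(\beta\sqrt q\,z+h)}{\cosh^2(\beta\sqrt q\,z+h)} .
\]
In particular, when $h\neq0$, Corollary \ref{tapcor} fails with $1-q$ in place of $v_i$.

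The second rate cannot be improved either, even if the parameters are chosen in the best possible way for each realization of the disorder.

\begin{thm}\label{lower}
Assume \eqref{AT}. There is $c=c(\beta,h)>0$ such that for all large $N$,
\[
\ee\inf_{y\in\rr,\,v>0}d_K(\mu_i,M_{y,v})^2\ge\frac c{N^2}.
\]
\end{thm}

\subsection{Gaussian projections and the Projection Lemma}\label{projsec}
Our main tool makes no reference to spins. Let $x$ be a random vector that takes finitely many values, all with $|x|^2=s\le1$. Write $\cav{\cdot}$ for the average over independent copies $x^1,x^2,\dots$ of $x$. Let $g$ be an independent standard Gaussian vector, and let $\ee_g$ denote expectation over $g$. Put
\begin{gather*}
m=\cav x,\qquad \dot x=x-m,\qquad S=\cav{\dot x\dot x^{\mathsf T}},\qquad w=\tr S=s-|m|^2,\\
y=g\cdot m,\qquad V=g\cdot Sg,\qquad T_a=m\cdot\dot x^a,\qquad T_{ab}=\dot x^a\cdot\dot x^b\quad(a\ne b).
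\end{gather*}
Thus $y$ and $V$ are the mean and variance of $g\cdot x$ given $g$. Let
\[
\Delta=|T_1|+|T_2|+|T_{12}|,\qquad
\eps^2=\cav{T_{12}^3}+\cav{T_1T_{12}T_2}+\cav{\Delta^4}.
\]
The first two terms of $\eps^2$ equal $|\cav{\dot x^{\otimes3}}|^2$ and $|Sm|^2$, so they are nonnegative. Since $|\dot x|\le2$, we have
\begin{equation}\label{epsfacts}
\begin{gathered}
|Sm|\le\eps,\qquad m\cdot Sm=\cav{T_1^2}\le\eps,\qquad \tr S^2=\cav{T_{12}^2}\le\eps,\\
\eps^2\le C\cav{\Delta^2}\le C .
\end{gathered}
\end{equation}

\begin{lmm}\label{proj}
Let $p\ge2$ be an even integer and suppose that $w\ge w_0>0$. For measurable $U$ with $|U|\le\chi$, let $F=P_wU$ and
\begin{align*}
D_1(U)&=\cav{U(g\cdot x)}-F(y),\\
D_2(U)&=D_1(U)-\tfrac12(V-w)F''(y)+(g\cdot Sm)F'''(y)-\tfrac12(m\cdot Sm)F''''(y).
\end{align*}
Put $\|U\|_*=\int|U(t)|e^{-t^2/(4p)}\,dt$ and $\zeta=\cav{\one\{\Delta>w_0/(2p)\}}$. Then
\[
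\ee_gD_1(U)^p\le C\|U\|_*^p\cav{\Delta^p}+C\zeta,
\]
and, when $p=2$,
\[
\ee_gD_2(U)^2\le C\|U\|_*^2\,\eps^2+C\zeta .
\]
Here $C$ depends only on $\beta$, $h$, $p$ and $w_0$.
\end{lmm}

\begin{proof}
For $|\bar x|^2\le s$ define $\Phi(\bar x)=P_{s-|\bar x|^2}U(g\cdot\bar x)$. Then $\Phi(x)=U(g\cdot x)$ and $\Phi(m)=F(y)$. Fix $r\in\{1,2\}$, with $p=2$ if $r=2$, and let
\[
\cR f=f(1)-\sum_{j=0}^r\frac{f^{(j)}(0)}{j!}.
\]
Let $X_a$ be the result of applying $\cR$ to the function
\[
t\mapsto\Phi(m+t\dot x^a)=P_{w-2tT_a-t^2|\dot x^a|^2}U(y+t\,g\cdot\dot x^a).
\]
This function is smooth near $t=0$. By the heat equation, its first two derivatives at $0$ are $\mathcal DF(y)$ and $(\mathcal D^2-|\dot x^a|^2\partial^2)F(y)$, where $\mathcal D=(g\cdot\dot x^a)\partial-T_a\partial^2$. Averaging over $x^a$ gives $\cav{X_a}=D_r(U)$. Hence
\begin{equation}\label{replicas}
\ee_gD_r(U)^p=\cav{\ee_g(X_1\cdots X_p)}.
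\end{equation}
Since $|F^{(j)}(y)|\le Ce^{\beta|y|}$ for $j\le4$, H\"older's inequality gives $|\ee_g(X_1\cdots X_p)|\le C$ for all values of $x^1,\dots,x^p$.

For a $p\times p$ covariance matrix $\Gamma$, let $K(\Gamma)=\ee\prod_aU(\xi_a)$, where $\xi\sim\mathcal N(0,\Gamma)$. By the definition of $\Phi$, for $t\in[0,1]^p$,
\begin{equation}\label{Kid}
\ee_g\prod_{a=1}^p\Phi(m+t_a\dot x^a)=K(\Gamma_0+E(t)).
\end{equation}
Here $\Gamma_0$ has diagonal entries $s$ and off-diagonal entries $|m|^2$, while $E(t)$ has zero diagonal and
\[
E_{ab}(t)=t_aT_a+t_bT_b+t_at_bT_{ab}.
\]
Note that $\Gamma_0\ge w_0I$. If $\frac12w_0I\le\Gamma\le pI$, then each derivative of order $j$ in $\Gamma$ of the $\mathcal N(0,\Gamma)$ density is bounded at the point $\xi$ by
\[
C_j(1+|\xi|)^{2j}e^{-|\xi|^2/(2p)}\le C_j'e^{-|\xi|^2/(4p)} .
\]
On this set of matrices, therefore, $K$ is smooth and its derivatives of order $j$ are bounded by $C_j'\|U\|_*^p$.

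Let $d=p$ if $r=1$, and $d=4$ if $r=2$. Let $\Pi(t)$ be the Taylor polynomial of $K$ at $\Gamma_0$ of degree $d-1$, evaluated at the increment $E(t)$. Write $\cR^{\otimes p}$ for $\cR$ applied in each variable $t_a$. It annihilates every monomial in which some $t_a$ has degree at most $r$. If $r=1$, then $\Pi$ has total degree at most $2p-2$, so $\cR^{\otimes p}\Pi=0$. If $r=2$, the only surviving monomial is $t_1^3t_2^3$, so
\[
\cR^{\otimes 2}\Pi=c_U T_{12}^3,\qquad |c_U|\le C\|U\|_*^2,
\]
where $c_U$ does not depend on $x^1,x^2$.

Let $\Delta_*=\max_{a<b\le p}(|T_a|+|T_b|+|T_{ab}|)$. On $[0,1]^p$, the entries of $E(t)$ and all their derivatives are bounded by $\Delta_*$. Suppose that $\Delta_*\le w_0/(2p)$. Then $\frac12w_0I\le\Gamma_0+\lambda E(t)\le pI$ for $0\le\lambda\le1$, the upper bound coming from the trace. By the integral form of Taylor's remainder, $K(\Gamma_0+E(t))-\Pi(t)$ and its $t$-derivatives of order at most $rp$ are bounded by $C\|U\|_*^p\Delta_*^d$. Now apply $\cR^{\otimes p}$ to \eqref{Kid}. This commutes with $\ee_g$, because derivatives in $t_a$ are taken only at $t_a=0$, near which they are bounded by a polynomial in $|g|$ times $e^{\beta|g|}$. We obtain
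\[
|\ee_g(X_1\cdots X_p)-\cR^{\otimes p}\Pi|\le C\|U\|_*^p\Delta_*^d .
\]
If $\Delta_*>w_0/(2p)$, the left side is still at most $C$, since $\|U\|_*\le C$. Finally, $\cav{\Delta_*^d}\le p^2\cav{\Delta^d}$ and $\cav{\one\{\Delta_*>w_0/(2p)\}}\le p^2\zeta$. Substituting in \eqref{replicas} proves both bounds.
\end{proof}

The degree count for $r=1$ is a version of the count of replica indices in \cite[Theorem 1.7.11]{tal} and \cite{chen}. Expressing moments of a projected density through inner products of independent copies is also a known device; see \cite{reeves}. The gain here is that all derivatives fall on a nondegenerate Gaussian density. Only an $L^1$ norm of $U$ enters the main terms, so the bounds can be summed over a partition.

The rate in \eqref{main2} is an analogue of a theorem of Klartag and Sodin \cite{ks}, by which typical weighted sums of $N$ independent variables are Gaussian up to an error $O(1/N)$. Bobkov, Chistyakov and G\"otze \cite{bcg} extended this, with a logarithmic loss, to a class of dependent isotropic vectors.

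\subsection{Other results}
The bounds for a single test function do not depend on \eqref{tail}, and the first of them has a version at every temperature.

\begin{thm}\label{anytemp}
Let $\beta>0$ and $h\in\rr$ be arbitrary, and let $u$ be bounded and measurable.
\begin{enumerate}
\item[(a)] Let $q$ be any number in $[0,1)$, and define $\nu_i$ with this $q$. For every even integer $p\ge2$,
\[
\ee\bigl(\mu_i(u)-\nu_i(u)\bigr)^p\le C(\beta,h,q,p)\|u\|_\infty^p\bigl(\ee\avg{(R_{12}-q)^p}+N^{-p}\bigr).
\]
\item[(b)] If \eqref{high} holds, then $\ee(\mu_i(u)-\hat\nu_i(u))^2\le C(\beta,h)\|u\|_\infty^2N^{-2}$.
\end{enumerate}
\end{thm}

The proof of this theorem uses nothing from \cite{kn}. In particular, the rates $N^{-1}$ and $N^{-2}$ for a single test function follow directly from the hypothesis of \cite{cha}. Section \ref{outlines} sketches the arguments and Section \ref{proofs} gives the details.

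\section{Proof outlines}\label{outlines}

\noindent{\it Theorems \ref{main} and \ref{anytemp}.}
Remove the first spin and let $x=N^{-1/2}(\sigma_2,\dots,\sigma_N)$. Then $\ell_1=g\cdot x$, and $\mu_1$ is the law of $g\cdot x$ under $\cav\cdot$, reweighted by $\chi$. Summing the first bound of Lemma \ref{proj} over the cells compares $\mu_1$ with $M_{y,w}$. The term $\frac12(V-w)F''(y)$ in $D_2$ is the first-order effect of changing the variance from $w$ to $V$. So the second bound compares $\mu_1$ with $M_{y,V}$, with an error of order $\eps$. A chaos expansion shows that $(\hat r_1,v_1)$ is within $O(\eps)$ of $(y,V)$. Counting powers suggests that $\ee\eps^2$ has order $N^{-3/2}$, but a cancellation in the cavity equations brings it down to $N^{-2}$.

\medskip
\noindent{\it Theorem \ref{limit}.}
By the above, $\mu_1$ may be replaced by $\hat\nu_1$. The difference between $\hat\nu_1$ and $\nu_1$ is governed by the single number $V-(1-q)$. This is the sum of a centered quadratic form in $g$ and a function of the remaining disorder. The two are asymptotically independent Gaussians.

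\medskip
\noindent{\it Theorem \ref{lower}.}
Every Gaussian characteristic function $\varphi$ satisfies $\varphi(2t)=\varphi(t)^3\varphi(-t)$. For the law of $g\cdot x$, this identity fails by an amount of order $1/N$. The cause is the third cumulant if $h\ne0$ and the fourth cumulant if $h=0$.

\section{Complete proofs}\label{proofs}

\subsection{Some estimates}
By symmetry we take $i=1$. Constants $C,c$ may change from line to line. They may depend on $\beta,h,q,p$, but not on $N$. Until \eqref{high} or \eqref{AT} is assumed, $q$ may be any number in $[0,1)$.

We use the notation of Subsection \ref{projsec} with
\[
x=N^{-1/2}(\sigma_2,\dots,\sigma_N),\qquad g=(g_{12},\dots,g_{1N}),\qquad s=1-1/N,
\]
and with $\cav\cdot$ the Gibbs average obtained by deleting all terms containing $\sigma_1$ from the exponent. This average does not depend on $g$. We write $\|\cdot\|_{p,g}$ for the $L^p$ norm in $g$ alone. Summing over $\sigma_1$ gives
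\begin{equation}\label{cavity}
\mu_1(u)=B^{-1}\cav{(u\chi)(g\cdot x)},\qquad B=\cav{\chi(g\cdot x)}\ge1 .
\end{equation}
Let $T_0=|m|^2-q$ and $w_0=(1-q)/2$, so that $w=1-q-T_0-1/N$. Put
\[
Y_{kl}=x^k\cdot x^l-q=T_{kl}+T_k+T_l+T_0,\qquad \omega_{kl}=\sigma_1^k\sigma_1^l .
\]
Then $R_{kl}-q=Y_{kl}+\omega_{kl}/N$.

We recall Talagrand's cavity interpolation. For $0\le t\le1$, replace the term $\beta\sigma_1\ell_1$ in the exponent of $G_N$ by $\beta\sigma_1(\sqrt t\,\ell_1+\sqrt{(1-t)q}\,z)$. Let $\EE_t$ be the resulting Gibbs average, followed by expectation over the disorder and $z$. Thus $\EE_1=\ee\avg\cdot$. Under $\EE_0$ the family $(\sigma_1^k)_k$ is independent of $(x^k)_k$, and $\EE_0=\ee\cav\cdot$ on functions of the latter. For a nonrandom function $f$ of $n$ replicas, Gaussian integration by parts gives \cite[Lemma 1.6.3]{tal}
\begin{equation}\label{deriv}
\begin{split}
\frac d{dt}\EE_tf=\beta^2\EE_t\biggl[f\biggl(&\sum_{k<l\le n}\omega_{kl}Y_{kl}-n\sum_{k\le n}\omega_{k,n+1}Y_{k,n+1}\\
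&+\frac{n(n+1)}2\,\omega_{n+1,n+2}Y_{n+1,n+2}\biggr)\biggr].
\end{split}
\end{equation}
Since $|Y_{kl}|\le2$, Gr\"onwall's inequality shows that
\begin{equation}\label{compare}
\EE_tf\le C(n,\beta)\,\EE_{t'}f\qquad\text{for } f\ge0\text{ and } t,t'\in[0,1].
\end{equation}

Let $\rho_p=(\ee\avg{|R_{12}-q|^p})^{1/p}+1/N$. By \eqref{compare}, $\EE_0|Y_{12}|^p\le C\rho_p^p$. The variables $T_0$, $T_0+T_1$ and $T_0+T_2$ are conditional expectations of $Y_{12}$ under $\EE_0$, so they satisfy the same bound. Also, $V-w$ is a centered quadratic form in $g$, so $\|V-w\|_{p,g}\le C(\tr S^2)^{1/2}$. Together with \eqref{epsfacts}, this gives, for $p\ge2$,
\begin{equation}\label{basic}
(\ee\cav{\Delta^p})^{1/p}+\|w-(1-q)\|_p+\|V-w\|_p+\|\eps\|_p\le C\rho_p .
\end{equation}
Similarly, if $X$ is a conditional expectation of $Y_{12}$ and $\delta>0$, then by Jensen's inequality
\[
\delta\,\EE_0\one\{|X|>2\delta\}\le\EE_0(|Y_{12}|-\delta)_+\le2\,\EE_0\one\{|Y_{12}|>\delta\}.
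\]
So \eqref{tail} and \eqref{compare} show that the quantity $\zeta$ of Lemma \ref{proj} satisfies
\begin{equation}\label{zeta}
\ee\zeta\le Ce^{-cN}\qquad\text{under \eqref{AT}.}
\end{equation}

The next lemma collects the finer facts about overlaps that we need. It is proved in Subsection \ref{overlapproof}.

\begin{lmm}\label{overlap}
\textup{(a)} If \eqref{high} holds, then so does \eqref{AT}, and
\[
\ee\eps^2+\ee\tr S^3\le CN^{-2}.
\]
\textup{(b)} If \eqref{AT} holds, then $\rho_p\le CN^{-1/2}$ for every $p$; in particular \eqref{high} holds. Moreover, there are constants $A_2>0$ and $A_0\ge0$ with $2A_2+A_0=\tau^2$ such that $N\tr S^2\to A_2$ in probability and $\sqrt N\,T_0\to\mathcal N(0,A_0)$ in distribution.
\end{lmm}

Next we relate $(y,V)$ to $(\hat r_1,v_1)$. For complex $t$, let
\[
W(t)=e^{-t^2w/2}\cav{e^{t\,g\cdot\dot x}},\qquad H(t)=W(t)-1-\tfrac12t^2(V-w).
\]

\begin{lmm}\label{gen}
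For every $p\ge2$ and every complex $t$ with $|t|\le\beta+2$,
\begin{equation}\label{Wbound}
\|H(t)\|_{p,g}\le C\eps,\qquad \|W(t)-1\|_{p,g}\le C\sqrt\eps .
\end{equation}
Moreover,
\begin{equation}\label{param}
\|v_1-V\|_{p,g}+\|\hat r_1-y\|_{p,g}+\|\avg{\sigma_1}-\tanh(\beta y+h)\|_{p,g}\le C\eps .
\end{equation}
\end{lmm}

\begin{proof}
For a symmetric $k$-tensor $f$, let $I_k(f)$ be the corresponding element of the $k$-th Wiener chaos of $g$, normalized by
\[
e^{t\,g\cdot \bar x-t^2|\bar x|^2/2}=\sum_{k\ge0}\frac{t^k}{k!}I_k(\bar x^{\otimes k}).
\]
Hypercontractivity, applied to real and imaginary parts, gives $\|I_k(f)\|_{p,g}\le2(p-1)^{k/2}\sqrt{k!}\,|f|$. Since $|\dot x^1|^2=w-2T_1$,
\[
W(t)=\sum_{k\ge0}\frac{t^k}{k!}I_k(f_k),\qquad f_k=\cav{e^{-t^2T_1}(\dot x^1)^{\otimes k}}.
\]
Because $\cav{\dot x}=0$, we have $|f_0-1|+|f_1+t^2Sm|\le C\cav{T_1^2}$. Hence $|f_0-1|+|f_1|\le C\eps$ by \eqref{epsfacts}. For $k\ge2$,
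\[
|f_k-\cav{\dot x^{\otimes k}}|^2=\bigl\langle(e^{-t^2T_1}-1)\overline{(e^{-t^2T_2}-1)}\,T_{12}^k\bigr\rangle_-\le C4^k\eps^2 .
\]
For $k\ge3$ we also have $|\cav{\dot x^{\otimes k}}|^2=\cav{T_{12}^k}\le4^k\eps^2$. Since $I_2(S)=V-w$, summing over $k$ proves the first bound in \eqref{Wbound}. The second follows because $\|V-w\|_{p,g}\le C\sqrt\eps$ and $\eps\le C$. By Cauchy's formula, the first two derivatives of $H$ and of $W-1$ satisfy the same bounds for $|t|\le\beta$.

For real $|t|\le\beta$, write
\[
\Lambda(t):=\log\cav{e^{t\,g\cdot x}}=ty+\tfrac12t^2V+\psi(t),\qquad \psi=H+\log W-(W-1).
\]
By Jensen's inequality $W(t)\ge e^{-\beta^2/2}$. Hence $\log W-(W-1)$ and its first two derivatives are bounded in absolute value by $C((W-1)^2+(W')^2+(W'')^2)$. Therefore
\[
\|\psi^{(j)}(\pm\beta)\|_{p,g}\le C\eps,\qquad j=0,1,2 .
\]
Under $G_N$, the spin $\sigma_1$ has weight proportional to $e^{h\sigma_1+\Lambda(\beta\sigma_1)}$. Given $\sigma_1$, the field $\ell_1$ has mean $\Lambda'(\beta\sigma_1)$ and variance $\Lambda''(\beta\sigma_1)$. Thus
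\begin{gather*}
\avg{\sigma_1}=\tanh\bigl(\beta y+h+\tfrac12\psi(\beta)-\tfrac12\psi(-\beta)\bigr),\\
\avg{\ell_1}=y+\beta V\avg{\sigma_1}+\avg{\psi'(\beta\sigma_1)},\qquad v_1=V+\avg{\psi''(\beta\sigma_1)},
\end{gather*}
and \eqref{param} follows.
\end{proof}

By definition,
\begin{equation}\label{rr}
r_1=\hat r_1+\beta\avg{\sigma_1}\bigl(v_1-(1-q)\bigr).
\end{equation}
So \eqref{basic} and \eqref{param} give
\begin{equation}\label{param2}
\|v_1-(1-q)\|_p+\|r_1-y\|_p\le C\rho_p .
\end{equation}
Finally, for all $a,a'\in\rr$, $v\ge w_0/2$ and $v'>0$,
\begin{equation}\label{lip}
\|M_{a,v}-M_{a',v'}\|_{\mathrm{TV}}\le C(|a-a'|+|v-v'|).
\end{equation}
This is trivial if $v'<w_0/4$. Otherwise it holds because, by \eqref{mix}, the derivatives of the density in the two parameters are bounded in $L^1$ when the variance parameter is at least $w_0/4$.

\subsection{Proofs of Theorems \ref{main} and \ref{anytemp}}
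Let $\cU$ be a nonrandom finite family of measurable functions with $\sum_{u\in\cU}|u|\le1$ pointwise, and let
\[
d_{\cU}(\mu,\nu)=\sum_{u\in\cU}|\mu(u)-\nu(u)|\le\|\mu-\nu\|_{\mathrm{TV}}\le 2 .
\]
Let $\cU'$ be the list consisting of $\chi$ and the functions $u\chi$, $u\in\cU$. Then $\sum_{U\in\cU'}|U|\le2\chi$, so $\sum_{U\in\cU'}\|U\|_*\le C$. By \eqref{tilt} and \eqref{cavity}, for every $v>0$,
\[
B\bigl(\mu_1(u)-M_{y,v}(u)\bigr)=\bigl(\cav{(u\chi)(g\cdot x)}-P_v(u\chi)(y)\bigr)-M_{y,v}(u)\bigl(B-P_v\chi(y)\bigr).
\]
Since $B\ge1$ and $\sum_u|M_{y,v}(u)|\le1$, it follows that
\begin{equation}\label{ratio}
d_{\cU}(\mu_1,M_{y,v})\le\sum_{U\in\cU'}\bigl|\cav{U(g\cdot x)}-P_vU(y)\bigr| .
\end{equation}

Let $p$ be even. The event $\Omega=\{w\ge w_0\}$ does not depend on $g$, and $\pp(\Omega^c)\le C\rho_p^p$ by \eqref{basic}. On $\Omega$, use \eqref{ratio} with $v=w$. Minkowski's inequality, Lemma \ref{proj} and \eqref{basic} give
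\[
\|\one_\Omega\, d_{\cU}(\mu_1,M_{y,w})\|_p\le\sum_{U\in\cU'}\|\one_\Omega D_1(U)\|_p\le C\rho_p+C|\cU|(\ee\zeta)^{1/p}.
\]
By \eqref{lip}, \eqref{basic} and \eqref{param2}, replacing $M_{y,w}$ by $\nu_1$ costs at most $C\rho_p$. Using $d_{\cU}\le2$ on $\Omega^c$, we get
\begin{equation}\label{first}
\|d_{\cU}(\mu_1,\nu_1)\|_p\le C\rho_p+C|\cU|(\ee\zeta)^{1/p}.
\end{equation}

Now take $p=2$ and let $\Omega'=\Omega\cap\{|V-w|\le w_0/2\}$. By \eqref{basic}, the complement of $\Omega'$ has probability at most $C\rho_4^4$. Differentiating the Gaussian kernel shows that
\[
\sum_{U\in\cU'}|(P_vU)^{(j)}(y)|\le Ce^{\beta|y|}\qquad\text{for } w_0/2\le v\le2,\ j\le4 .
\]
On $\Omega'$, use \eqref{ratio} with $v=V$. Expand $P_VU(y)$ to first order about $v=w$, with integral remainder, using $\partial_vP_vU=\frac12(P_vU)''$. By the definition of $D_2$,
\[
d_{\cU}(\mu_1,M_{y,V})\le\sum_{U\in\cU'}|D_2(U)|+Ce^{\beta|y|}\bigl((V-w)^2+|g\cdot Sm|+m\cdot Sm\bigr).
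\]
By H\"older's inequality and \eqref{epsfacts}, the last term has $\|\cdot\|_{2,g}$ norm at most $C\eps$. The sum is controlled by Lemma \ref{proj}. On $\Omega'$ we have $V\ge w_0/2$, so by \eqref{lip} and \eqref{param}, replacing $M_{y,V}$ by $\hat\nu_1$ costs at most $C\|\eps\|_2$. Altogether,
\begin{equation}\label{second}
\|d_{\cU}(\mu_1,\hat\nu_1)\|_2\le C\|\eps\|_2+C\rho_4^2+C|\cU|(\ee\zeta)^{1/2}.
\end{equation}

For Theorem \ref{anytemp}, take $\cU=\{u/\|u\|_\infty\}$. Markov's inequality and \eqref{basic} give $\ee\zeta\le C\rho_p^p$ and also $\ee\zeta\le C\rho_4^4$. Part (a) now follows from \eqref{first}. Part (b) follows from \eqref{second} and Lemma \ref{overlap}(a).

For Theorem \ref{main}, we may assume that $p$ is even. Let $\cU$ consist of the indicators of the cells of $\cA$, and insert \eqref{zeta} and both parts of Lemma \ref{overlap} into \eqref{first} and \eqref{second}. \qed

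\subsection{Proof of Corollary \ref{test}}
The bounds for a fixed $u$ follow from Theorem \ref{anytemp} and Lemma \ref{overlap}(b). For the Kolmogorov distance, let $\cA$ consist of two half-lines and $2N^2$ intervals of length $1/N$ that partition $(-N,N]$. Since distribution functions are monotone,
\[
d_K(\mu,\nu)\le d_{\cA}(\mu,\nu)+\max_{A\in\cA}\min\{\mu(A),\nu(A)\}.
\]
As $|\ell_1|\le|g|$, each half-line has $\mu_1$-measure at most $|g|^2/N^2$, which has $L^p$ norm at most $C/N$. A bounded cell has $\nu_1$-measure at most $C/N$, and $\hat\nu_1$-measure at most $C/N+\one\{v_1<w_0\}$. By \eqref{param2}, $\pp(v_1<w_0)\le C\rho_4^4\le CN^{-2}$. Now apply Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{limit}}
Lemma \ref{overlap}(b) gives $\tau^2>0$. Write $\Psi(a,v)=M_{a,v}(u)$. By \eqref{mix}, each derivative of $\Psi$ is bounded on $\rr\times[w_0,2]$. By \eqref{tilt}, $e^{\beta^2v/2}\chi(a)\Psi(a,v)$ solves the heat equation, which means that
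\begin{equation}\label{pde}
\partial_v\Psi-\beta\tanh(\beta a+h)\,\partial_a\Psi=\tfrac12\partial_a^2\Psi .
\end{equation}
Let $\xi=V-(1-q)$. Below, $O_P$ denotes order in probability. By \eqref{basic} and Lemma \ref{overlap}, $\xi=O_P(N^{-1/2})$, and the three differences in \eqref{param} are $O_P(1/N)$. Corollary \ref{test}, followed by \eqref{rr} and \eqref{pde}, gives
\begin{equation}\label{expansion}
\begin{split}
\mu_1(u)-\nu_1(u)&=\Psi(\hat r_1,v_1)-\Psi(r_1,1-q)+O_P(1/N)\\
&=\Psi(y,1-q+\xi)-\Psi\bigl(y+\beta\xi\tanh(\beta y+h),1-q\bigr)+O_P(1/N)\\
&=\tfrac12\,\xi\,\partial_a^2\Psi(y,1-q)+O_P(1/N).
\end{split}
\end{equation}

We have $\xi=(V-w)-T_0-1/N$. Let $\lambda_j\ge0$ be the eigenvalues of $\sqrt N S$, and let $m_j$ be the coordinates of $m$ in a corresponding orthonormal eigenbasis. For real $a,b$,
\[
\ee_ge^{\mathrm iay+\mathrm ib\sqrt N(V-w)}=\prod_j(1-2\mathrm ib\lambda_j)^{-1/2}\exp\biggl(-\mathrm ib\lambda_j-\frac{a^2m_j^2}{2(1-2\mathrm ib\lambda_j)}\biggr).
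\]
By Lemma \ref{overlap}, $\sum_j\lambda_j^3\to0$, $\sum_j\lambda_j^2\to A_2$ and $\sum_jm_j^2\to q$ in probability. So the product tends in probability to $\exp(-a^2q/2-b^2A_2)$. Since $T_0$ does not depend on $g$, the triple $(y,\sqrt N(V-w),\sqrt N\,T_0)$ converges in distribution to three independent centered Gaussians with variances $q$, $2A_2$ and $A_0$. Thus $(y,\sqrt N\xi)$ converges in distribution to $(\sqrt q\,z,\tau z')$, and \eqref{expansion} gives the stated limit. By Corollary \ref{test} the rescaled error is bounded in every $L^p$, so the moments converge as well. \qed

\subsection{Proof of Theorem \ref{lower}}
Let $d_*=\inf_{a,v}d_K(\mu_1,M_{a,v})$. For real $|t|\le2$, the function $u_t(b)=e^{\mathrm itb}/\chi(b)$ has total variation at most $C$. Hence $|\mu_1(u_t)-M_{a,v}(u_t)|\le Cd_K(\mu_1,M_{a,v})$. By \eqref{cavity} and \eqref{tilt},
\[
\varphi(t):=\frac{\mu_1(u_t)}{\mu_1(u_0)}=e^{\mathrm ity-t^2w/2}W(\mathrm it),\qquad
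\varphi_0(t):=\frac{M_{a,v}(u_t)}{M_{a,v}(u_0)}=e^{\mathrm ita-t^2v/2}.
\]
Both have modulus at most $1$, and $\mu_1(u_0)=1/B$. Therefore $|\varphi(t)-\varphi_0(t)|\le CB\,d_K(\mu_1,M_{a,v})$. Define the entire function
\[
J(t)=W(2\mathrm it)-W(\mathrm it)^3W(-\mathrm it).
\]
Then $\varphi(2t)-\varphi(t)^3\varphi(-t)=e^{2\mathrm ity-2t^2w}J(t)$, while the same expression for $\varphi_0$ vanishes. Taking the infimum over $a$ and $v$, we get
\begin{equation}\label{Jd}
|J(t)|\le CBd_*\qquad\text{for real }|t|\le1 .
\end{equation}

Expand $J$ as a polynomial in the three values of $W-1$. There is no constant term, and in the linear part the multiples of $V-w$ cancel. So \eqref{Wbound} gives $\|J(t)\|_{4,g}\le C\eps$ for complex $|t|\le1$. Also $\|B\|_{4,g}\le C$. By Lemma \ref{overlap},
\begin{equation}\label{Jup}
\|J(t)\|_2\le\|BJ(t)\|_2\le C/N .
\end{equation}
By Cauchy's formula, all Taylor coefficients of $J$ at $0$ have $L^2$ norm at most $C/N$.

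Let $\kappa_3,\kappa_4$ be the third and fourth cumulants of $g\cdot x$ under $\cav\cdot$. The series of $\log W(t)$ begins with $(V-w)t^2/2+\kappa_3t^3/6+\kappa_4t^4/24$. So the series of $J(t)$ begins with $-\mathrm i\kappa_3t^3+\kappa_4t^4/2$, and
\begin{equation}\label{Jtaylor}
\|J(t)+\mathrm i\kappa_3t^3-\tfrac12\kappa_4t^4\|_2\le\frac{C|t|^5}N\quad\text{for }|t|\le\tfrac12,\qquad \|\kappa_4\|_2\le \frac CN.
\end{equation}

Suppose that $h\ne0$. The component of $\kappa_3=\cav{(g\cdot\dot x)^3}$ in the third chaos is $I_3(\cav{\dot x^{\otimes3}})$. Keeping only the diagonal entries of this tensor, we find that
\[
\ee_g\kappa_3^2\ge6|\cav{\dot x^{\otimes3}}|^2\ge\frac{24}{N^3}\sum_{j=2}^N\pi(\cav{\sigma_j}),\qquad \pi(b)=b^2(1-b^2)^2 .
\]
Writing the polynomial $\pi$ with six replicas and using \eqref{deriv}, we get $\ee\pi(\cav{\sigma_j})=\ee\pi(\avg{\sigma_j})+O(N^{-1/2})$. By symmetry between sites and \eqref{param}, this tends to $\ee\pi(\tanh(\beta\sqrt q\,z+h))>0$. So $\|\kappa_3\|_2\ge c/N$ for large $N$.

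Suppose that $h=0$. Then $x$ is symmetric, so $m=0$ and $\kappa_3=0$. Moreover,
\[
\ee_g\kappa_4=\ee_g\cav{(g\cdot x)^4}-3\ee_gV^2=-6\tr S^2\le-\frac{6s^2}{N-1}.
\]
So $\|\kappa_4\|_2\ge c/N$.

In both cases \eqref{Jtaylor} provides a small $t>0$, independent of $N$, with $\|J(t)\|_2\ge c/N$ for large $N$. For this $t$, \eqref{Jd} and \eqref{Jup} give
\[
\frac{c}{N^2}\le\ee|J(t)|^2\le C\|d_*\|_2\|BJ(t)\|_2\le\frac{C\|d_*\|_2}N .
\]
Hence $\|d_*\|_2\ge c/N$. \qed

\subsection{Proof of Lemma \ref{overlap}}\label{overlapproof}
The recursion below is Talagrand's \cite[Sections 1.8--1.10]{tal}. For small $\beta$, the resulting limit theorems for overlaps are due to him and to Guerra and Toninelli \cite{gt}. The use of \eqref{tail} to close the recursion follows the treatment of the second moment in \cite{kn}. We give the details because we need higher moments and the cubic terms in the whole region.

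\medskip
\noindent{\it Step 1: the recursion.}
Put $a_2=1-2q+\hat q$, $a_1=q-\hat q$ and $a_0=\hat q-q^2$. Then $\alpha=\beta^2a_2>0$ and $\alpha'=\alpha-2\beta^2a_1$. For unordered pairs $e,e'$ of replica indices, $\EE_0\omega_e=q$ and
\[
\gamma(e,e'):=\EE_0[(\omega_e-q)\omega_{e'}]=a_2\one\{e=e'\}+a_1|e\cap e'|+a_0 .
\]
Let $\eta_j=\EE_0|Y_{12}|^j$ and $\cE_d=\eta_{d+2}+N^{-(d+2)/2}$. Let $f$ be a fixed homogeneous polynomial of degree $d\ge0$ in the variables $Y_e$, $e\subset\{1,\dots,n\}$. Write $\partial_e=\partial/\partial Y_e$, and let $f^+$ be the same polynomial evaluated at $R_e-q=Y_e+\omega_e/N$. By symmetry between sites, for $k\ne l$ in $\{1,\dots,n\}$,
\[
\EE_1[(R_{kl}-q)f^+]=\EE_1[(\omega_{kl}-q)f^+].
\]
Expand both sides in powers of $1/N$. Each term is the product of a power $N^{-b}$, a bounded function of the $\omega_e$, and a monomial of some degree $d'$ in the $Y_e$. By \eqref{deriv}, \eqref{compare} and H\"older's inequality, the $j$-th $t$-derivative of its $\EE_t$ average is $O(N^{-b}\eta_{d'+j})$. By Young's inequality this is $O(\cE_d)$ whenever $d'+j\le d+2\le d'+j+2b$. Since $\EE_0[(\omega_{kl}-q)f]=0$, Taylor's formula in $t$ gives
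\[
\EE_0[Y_{kl}f]=\frac d{dt}\EE_t[(\omega_{kl}-q)f]\Big|_{t=0}+\frac1N\sum_e\gamma(kl,e)\,\EE_0\partial_ef+O(\cE_d).
\]
Evaluate the derivative by \eqref{deriv}, and average out the replicas $n+1$ and $n+2$, which do not occur in $f$. The result is
\begin{equation}\label{rec}
\begin{split}
(1-\alpha)\EE_0[Y_{kl}f]&=\beta^2\EE_0[(a_1L_k+a_1L_l+a_0L)f]\\
&\quad+\frac1N\sum_e\gamma(kl,e)\,\EE_0\partial_ef+O(\cE_d),
\end{split}
\end{equation}
where, with summation indices in $\{1,\dots,n\}$,
\[
L_k=\sum_{l\ne k}(T_{kl}+T_l)-T_k-T_0,\qquad L=\sum_{k<l}T_{kl}-\sum_kT_k .
\]
For distinct $k,l,k',l'$, let
\[
\Xi=(x^k-x^{k'})\cdot(x^l-x^{l'})=Y_{kl}-Y_{kl'}-Y_{k'l}+Y_{k'l'} .
\]
In the corresponding signed sum of four instances of \eqref{rec}, the terms with $a_1$ and $a_0$ cancel. Hence
\begin{equation}\label{replicon}
(1-\alpha)\EE_0[\Xi f]=\frac{a_2}N\EE_0[(\partial_{kl}-\partial_{kl'}-\partial_{k'l}+\partial_{k'l'})f]+O(\cE_d).
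\end{equation}

\medskip
\noindent{\it Step 2: part \textup{(a)}.}
Under \eqref{high}, $\cE_1=O(N^{-3/2})$ and $\cE_2=O(N^{-2})$. Take $f=\Xi$ in \eqref{replicon}. Since $\cav{\Xi^2}=4\tr S^2$,
\begin{equation}\label{trS}
(1-\alpha)\,\ee\tr S^2=a_2/N+O(N^{-3/2}).
\end{equation}
The right side is positive for large $N$, so $\alpha<1$.

Next consider $\cav{T_{12}^3}$, $\cav{T_{12}T_1T_2}$ and $\tr S^3=\cav{T_{12}T_{23}T_{31}}$. In each of them, replace every occurrence of $m$ by a new replica. This does not change the average. It turns each $T_{ab}$ into an expression like $\Xi$, and each $T_a$ into a difference of two $Y_e$. So each of the three quantities has the form $\cav{\Xi f}$, where $f$ is a product of two linear forms in the $Y_e$, each with coefficients summing to zero. Every $\partial_ef$ is again such a linear form, so $\EE_0\partial_ef=0$. By \eqref{replicon}, $\EE_0[\Xi f]=O(N^{-2})$. Finally, $\ee\cav{\Delta^4}\le CN^{-2}$ by \eqref{basic}. This proves (a).

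\medskip
\noindent{\it Step 3: solving the recursion.}
From now on assume \eqref{AT}. For integers $b,j\ge1$, take
\[
f=(Y_{12}Y_{34}\cdots Y_{2j-1,2j})^b,\qquad d=bj,\qquad n=2j+2,
\]
and put
\[
\theta_2=\EE_0[T_{12}f],\quad\theta_1=\EE_0[T_1f],\quad\theta_0=j^{-1}\EE_0[T_0f],\quad\lambda=N^{-1}\EE_0\partial_{12}f .
\]
Write $\simeq$ for equality up to $O(\cE_d)$. Use \eqref{replicon} with $k,l\le2j$, $k'=n-1$ and $l'=n$. The last two replicas do not occur in $f$, so $\EE_0[\Xi f]=\EE_0[T_{kl}f]$. We get $(1-\alpha)\theta_2\simeq a_2\lambda$, and $\EE_0[T_{kl}f]\simeq0$ whenever $Y_{kl}$ is not a factor of $f$. Consequently,
\begin{gather*}
\EE_0[L_1f]\simeq\theta_2+(2j-2)\theta_1-j\theta_0,\qquad \EE_0[Lf]\simeq j(\theta_2-2\theta_1),\\
\EE_0[L_{n-1}f]=\EE_0[L_nf]=j(2\theta_1-\theta_0).
\end{gather*}
Also $\EE_0[Y_{1n}f]=\theta_1+j\theta_0$ and $\EE_0[Y_{n-1,n}f]=j\theta_0$. Apply \eqref{rec} to the pairs $\{1,n\}$ and $\{n-1,n\}$. The difference of the two equations, and the second equation itself, read
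\begin{align*}
(1-\alpha')\theta_1&\simeq a_1(\lambda+\beta^2\theta_2),\\
(1-\alpha')\theta_0&\simeq a_0(\lambda+\beta^2\theta_2)+2\beta^2(2a_1-a_0)\theta_1 .
\end{align*}
Since $\alpha'\le\alpha<1$, this triangular system gives
\begin{equation}\label{solved}
\theta_k=A_k\lambda+O(\cE_d),\qquad k=0,1,2,
\end{equation}
where
\[
A_2=\frac{a_2}{1-\alpha},\qquad A_1=\frac{a_1}{(1-\alpha)(1-\alpha')},\qquad A_0=2A_1-\frac{2a_1-a_0}{(1-\alpha')^2}.
\]
Because $2A_1=A_2-(a_2-2a_1)/(1-\alpha')$, the sum $2A_2+A_0$ equals the right side of \eqref{tau}.

\medskip
\noindent{\it Step 4: moments.}
We first recall why \eqref{tail} holds when $h=0$. In this case \eqref{AT} says that $\beta<1$. Under the uniform measure, $R_{12}$ takes any given value $r$ with probability at most $e^{-Nr^2/2}$. Computing the Gaussian expectation therefore gives
\[
\ee\bigl[Z_N^2\avg{\one\{|R_{12}|\ge\delta\}}\bigr]\le(N+1)e^{-(1-\beta^2)\delta^2N/2}(\ee Z_N)^2 .
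\]
By \cite{alr}, $\ee\log Z_N=\log\ee Z_N+o(N)$. By Gaussian concentration, $\pp(Z_N\le e^{-cN}\ee Z_N)$ is then exponentially small for each $c>0$. These two facts give \eqref{tail}.

Now let $h$ be general, and take $j=1$ and $b=d$ odd in \eqref{solved}. Then
\[
\eta_{d+1}=\theta_2+2\theta_1+\theta_0\le C_d\bigl(\eta_{d-1}/N+\eta_{d+2}+N^{-(d+2)/2}\bigr).
\]
By \eqref{tail} and \eqref{compare}, for each $\delta>0$ we have $\eta_{d+2}\le\delta\eta_{d+1}+Ce^{-cN}$, with constants depending on $d$ and $\delta$. Choose $\delta=1/(2C_d)$. Starting from $\eta_0=1$, induction gives $\eta_p\le CN^{-p/2}$ for every even $p$. By \eqref{compare} and H\"older's inequality, $\rho_p\le CN^{-1/2}$ for all $p$, and $\cE_d=O(N^{-(d+2)/2})$ for all $d$.

\medskip
\noindent{\it Step 5: limits.}
With $f=1$, \eqref{rec} gives $(1-\alpha')\ee T_0=O(1/N)$. With $b=1$, \eqref{solved} gives
\[
\ee(\sqrt N\,T_0)^{j+1}=jA_0\,\ee(\sqrt N\,T_0)^{j-1}+O(N^{-1/2}),\qquad j\ge1 .
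\]
Thus $A_0\ge0$, and the moments of $\sqrt N\,T_0$ converge to those of $\mathcal N(0,A_0)$.

Finally, let $\Xi'$ be a copy of $\Xi$ built from four other replicas. Taking $f=\Xi\,(\Xi')^2$ in \eqref{replicon} gives
\[
\ee(\tr S^2)^2=\frac{A_2}N\,\ee\tr S^2+O(N^{-5/2}).
\]
Together with \eqref{trS}, this shows that $N\tr S^2\to A_2$ in $L^2$. This proves (b). \qed

\end{document}
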